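\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,mathtools,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A Complete Characterization of Error Exponents\\ for Converting Statistical Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ samples from one statistical experiment, how accurately can we imitate $Rn$ samples from another without knowing the underlying state? For two states, the optimal error exponent is known. For more states, the existing theory treats exact conversion and perfectly informative targets. We determine the full region of achievable rates and error exponents for any finite number of states. Each state may have its own exponent, and any set of states may be reproduced exactly. The result covers finite experiments with arbitrary supports, and experiments with bounded log-likelihood ratios on arbitrary sample spaces. For finite experiments, it gives a single-letter formula for the exponential decay of the Le Cam deficiency at all but finitely many rates.
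\end{abstract}

\section{Introduction}
A statistical experiment is a tuple of distributions $\cE=(P_1,\dots,P_d)$, one for each value of an unknown state. Blackwell \cite{Blackwell} showed that $\cE$ is at least as useful as $\cF=(Q_1,\dots,Q_d)$ in every decision problem exactly when a single channel maps each $P_\theta$ to $Q_\theta$. Le Cam \cite{LeCam} measured the failure of this relation by the \emph{deficiency}. For repeated observations, it is
\begin{equation}\label{eq:def}
\delta(n,m)\coloneqq\min_K\,\max_\theta\,\TV\bigl(KP_\theta^{\otimes n},Q_\theta^{\otimes m}\bigr),
\end{equation}
where $K$ ranges over channels.

If the $P_\theta$ are distinct, then $\delta(n,m)\to0$ however large $m$ is, since we can estimate the state and then sample the target. The relevant quantity is therefore the speed of convergence. Its two extremes have been studied. When the target reveals the state, the exponent is the least pairwise Chernoff information \cite{Torgersen81}. When $m/n$ is small enough and the supports agree, the deficiency is eventually zero, and the threshold is given by multivariate R\'enyi divergences \cite{Mu,Farooq}. Between these extremes, the exponent has been found for $d=2$ \cite{Lipka}. To our knowledge, it has remained open for every $d\ge3$. It cannot be obtained by comparing the states two at a time (Remark~\ref{rem:pairs}).

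\subsection{Contributions and Methods}
We solve this problem for every $d$. Informally, our main result (Theorem~\ref{thm:main}) is the following.
\begin{center}
\fbox{\parbox{0.85\linewidth}{A rate and a vector of error exponents are achievable if and only if two single-letter conditions hold. Every source fluctuation that is too likely to ignore must fit inside a target fluctuation. Every target fluctuation that is too likely to ignore must be produced by a test on the source.}}
\end{center}
We call these conditions \emph{covering} and \emph{supply}. The argument has three parts.
\begin{enumerate}
\item We show that both conditions are necessary, and we express them through Hellinger transforms. Unlike in exact conversion, the divergences that enter are truncated at the error exponents.
\item We prove a criterion for simulating one finite experiment by another. It shows that covering and supply, which concern one outcome at a time, can be combined into one channel if they hold with some room to spare. The proof uses that the risk of a decision rule is affine under mixtures.
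\item We create this room by an arbitrarily small loss in rate. Mixing a source type with $P_\theta$ lowers its cost by convexity, while its log-likelihood ratios change affinely. This works for every pattern of supports. A quantization argument then handles general sample spaces.
\end{enumerate}

\subsection{Related Work}
\paragraph{Exact conversion in large samples} Mu, Pomatto, Strack and Tamuz \cite{Mu} characterized large-sample dominance for generic pairs of bounded two-state experiments. Farooq, Fritz, Haapasalo and Tomamichel \cite{Farooq} treated $d$ states with a common finite support, using preordered semirings. Later work covers certain patterns of unequal supports \cite{Verhagen} and continuous sample spaces \cite{Haapasalo}. The two parameter regions of the R\'enyi divergences in \cite{Farooq} correspond to our two conditions. We recover their inequalities when every exponent is infinite, and we claim no novelty for that case.

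\paragraph{Approximate conversion of dichotomies} For two states, approximate conversion reduces to comparing the error curves of binary tests \cite{Torgersen91,Renes}. Lipka-Bartosik et al.\ \cite{Lipka} used this reduction to find the large-deviation rates when one state is reproduced exactly. They allow quantum sources, provided that the target states commute. For three or more states, binary tests no longer determine the Blackwell order, so this method does not extend.

\paragraph{Multiple hypothesis testing} A perfectly informative target turns \eqref{eq:def} into a minimax error probability \cite{Torgersen81}. Tuncel \cite{Tuncel} described the achievable error exponents of such tests by requiring that every type be assigned to some decision. Our covering condition generalizes that requirement. The duality that we use in Section~\ref{sec:criterion} is the randomization criterion of Blackwell and Le Cam \cite{Blackwell,LeCam,Torgersen91}.

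\section{Preliminaries}
Logarithms are natural, $0\cdot\infty=0$, and $e^{-\infty}=0$. We write $D$ for the Kullback--Leibler divergence and $\TV$ for the total variation distance. Fix $d\ge2$, a source $\cE=(P_\theta)$ on $\mathcal X$, and a target $\cF=(Q_\theta)$ on $\mathcal Y$. The alphabets are finite except in Theorem~\ref{thm:bounded} and its proof. We make no assumption on the supports.

\begin{definition}[Achievability]
Let $R>0$ and $r\in(0,\infty]^d$. The pair $(R,r)$ is \emph{achievable} if there are integers $m_n$ with $m_n/n\to R$ and channels $K_n$ such that, for every $\theta$,
\[
\TV\bigl(K_nP_\theta^{\otimes n},Q_\theta^{\otimes m_n}\bigr)\le e^{-nr_\theta+o(n)}.
\]
When $r_\theta=\infty$, this means that the distance is zero for all large $n$.
\end{definition}

\begin{remark}
We assume that the $P_\theta$ are pairwise distinct, which loses nothing. If $P_i=P_j$ and $Q_i\ne Q_j$, no pair is achievable. If $P_i=P_j$ and $Q_i=Q_j$, we can merge the two states and keep the larger exponent.
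\end{remark}

\begin{remark}\label{rem:diag}
Achievability is preserved when we decrease $R$ or any $r_\theta$. If $(\lambda R,\lambda r)$ is achievable for every $\lambda<1$, then so is $(R,r)$, by letting $\lambda$ increase to $1$ slowly with $n$.
\end{remark}

Table~\ref{tab} lists our notation. There, $V$ and $W$ are distributions on $\mathcal X$ and $\mathcal Y$. The function $L_{\theta j}$ is defined for $j\in J_\theta$ and $V\ll P_\theta$. It is affine in $V$ and equals $a_j(V)-a_\theta(V)$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Name}&\textbf{Notation}&\textbf{Definition}\\
\midrule
Source cost&$a_\theta(V)$&$D(V\Vert P_\theta)$\\
Target cost&$b_\theta(W)$&$R\,D(W\Vert Q_\theta)$\\
Truncated target cost&$\bar b_\theta(W)$&$\min\{b_\theta(W),r_\theta\}$\\
States that dominate $\theta$&$J_\theta$&$\{j\ne\theta:P_\theta\ll P_j\}$\\
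Mean log-likelihood ratio&$L_{\theta j}(V)$&$\sum_xV(x)\log\bigl(P_\theta(x)/P_j(x)\bigr)$\\
\bottomrule
\end{tabular}
\caption{Single-letter quantities attached to a pair $(R,r)$.}
\label{tab}
\end{table}

We use the method of types \cite{CK}. There are at most $(n+1)^{|\mathcal X|}$ types of length $n$. The class $T_V$ of a type $V$ satisfies
\begin{equation}\label{eq:types}
(n+1)^{-|\mathcal X|}e^{-nD(V\Vert P)}\le P^{\otimes n}(T_V)\le e^{-nD(V\Vert P)},
\end{equation}
and $P^{\otimes n}$ is constant on $T_V$.

For $n>|\mathcal X|$, every distribution $V$ has a \emph{rounding}: a type with the same support, at distance $O(1/n)$ uniformly in $V$. To obtain one, give each letter $\lceil(n-|\mathcal X|)V(x)\rceil$ counts and add the remaining counts to one letter of the support. Rounding preserves the infinite values of $D(\cdot\Vert P)$. It changes the finite values by a uniform $o(1)$.

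\section{Covering and Supply}\label{sec:conditions}
In this section, we state the two conditions and prove that they are necessary. Covering comes from following one source type through the channel. Supply comes from tracing one target type back to the source.

\begin{definition}\label{def:conditions}
The \emph{covering} and \emph{supply} conditions for $(R,r)$ are the following.
\begin{itemize}
\item[(C)] For every $V$, there is a $W$ such that $\bar b_\theta(W)\le a_\theta(V)$ for all $\theta$.
\item[(S)] For every $\theta$ and every $W$ with $b_\theta(W)<r_\theta$, there is a $V$ such that
\[
a_\theta(V)\le b_\theta(W)\quad\text{and}\quad L_{\theta j}(V)\ge\bar b_j(W)-b_\theta(W)\quad\text{for all }j\in J_\theta.
\]
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:converse}
If $(R,r)$ is achievable, even only along a subsequence of values of $n$, then (C) and (S) hold.
\end{proposition}
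\begin{IEEEproof}
Write $m=m_n$, and let $\eta_\theta$ be the error of $K_n$ in state $\theta$.

\emph{Covering.} Fix $V$ and let $V_n$ be its rounding. Only the states with $a_\theta(V)<r_\theta$ impose a constraint on $W$. Feed $K_n$ with the uniform law on $T_{V_n}$. Some class $T_{W_n}$ then has probability at least $(m+1)^{-|\mathcal Y|}$, and $W_n$ does not depend on $\theta$. For each constraining state,
\[
Q_\theta^{\otimes m}(T_{W_n})+\eta_\theta\ge(m+1)^{-|\mathcal Y|}P_\theta^{\otimes n}(T_{V_n})=e^{-na_\theta(V)+o(n)}.
\]
The term $\eta_\theta$ is negligible here, so \eqref{eq:types} gives $\frac mnD(W_n\Vert Q_\theta)\le a_\theta(V)+o(1)$. By lower semicontinuity, any limit point of $W_n$ satisfies (C).

\emph{Supply.} Fix $\theta$ and $W$ with $b_\theta(W)<r_\theta$. Let $W_m$ be the rounding of $W$, and put $\varphi(x^n)=K_n(T_{W_m}\mid x^n)$. Then
\[
P_\theta^{\otimes n}(\varphi)\ge e^{-nb_\theta(W)+o(n)},\qquad P_j^{\otimes n}(\varphi)\le e^{-n\bar b_j(W)+o(n)}.
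\]
Since there are polynomially many types, the first bound also holds for the restriction $\varphi'$ of $\varphi$ to some class $T_{V_n}$. Hence $V_n\ll P_\theta$ and $a_\theta(V_n)\le b_\theta(W)+o(1)$. For $j\in J_\theta$,
\[
P_j^{\otimes n}(\varphi')=e^{-nL_{\theta j}(V_n)}P_\theta^{\otimes n}(\varphi')>0.
\]
Therefore $\bar b_j(W)$ is finite and $L_{\theta j}(V_n)\ge\bar b_j(W)-b_\theta(W)-o(1)$. Any limit point of $V_n$ satisfies (S).
\end{IEEEproof}

Both conditions can be written without existential quantifiers. For a nonempty set of states $S$, a probability vector $\alpha$ on $S$, and $t\in[0,\infty)^{J_\theta}$, define
\[
h_\cF^S(\alpha)\coloneqq-\log\sum_y\prod_{\theta\in S}Q_\theta(y)^{\alpha_\theta},\qquad
\Lambda_\theta^\cE(t)\coloneqq\log\sum_xP_\theta(x)\prod_{j\in J_\theta}\Bigl(\frac{P_\theta(x)}{P_j(x)}\Bigr)^{t_j}.
\]
The first sum runs over the common support of $(Q_\theta)_{\theta\in S}$, so $h_\cF^S=\infty$ if that set is empty. The second runs over the support of $P_\theta$. Up to normalization, both quantities are multivariate R\'enyi divergences.

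\begin{proposition}\label{prop:dual}
Conditions (C) and (S) are respectively equivalent to the following.
\begin{itemize}
\item[(C$'$)] For all $S$, $\alpha$ and $V$ such that $a_\theta(V)<r_\theta$ for every $\theta\in S$,
\[
R\,h_\cF^S(\alpha)\le\sum_{\theta\in S}\alpha_\theta a_\theta(V).
\]
\item[(S$'$)] For all $\theta$, $t$ and $W$ such that $b_\theta(W)<r_\theta$,
\[
\sum_{j\in J_\theta}t_j\bigl(\bar b_j(W)-b_\theta(W)\bigr)-b_\theta(W)\le\Lambda_\theta^\cE(t).
\]
\end{itemize}
\end{proposition}
\begin{IEEEproof}
The Gibbs variational principle gives
\begin{equation}\label{eq:gibbs}
h_\cF^S(\alpha)=\min_W\sum_{\theta\in S}\alpha_\theta D(W\Vert Q_\theta),\qquad
\Lambda_\theta^\cE(t)=\max_{V\ll P_\theta}\Bigl[\sum_jt_jL_{\theta j}(V)-a_\theta(V)\Bigr],
\end{equation}
where $W$ lives on the common support of $(Q_\theta)_{\theta\in S}$.

Condition (C) at $V$ asks for a $W$ with $b_\theta(W)\le a_\theta(V)$ on $S_V=\{\theta:a_\theta(V)<r_\theta\}$. Such a $W$ gives (C$'$) for every $S\subseteq S_V$. Conversely, assume (C$'$) with $S=S_V\neq\emptyset$. Then the common support is nonempty, and the minimax theorem yields
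\[
\min_W\max_{\theta\in S}\bigl[b_\theta(W)-a_\theta(V)\bigr]=\max_\alpha\Bigl[R\,h_\cF^S(\alpha)-\sum_{\theta\in S}\alpha_\theta a_\theta(V)\Bigr]\le0.
\]

For (S), put $u_j=\bar b_j(W)-b_\theta(W)$. If $u_j=\infty$ for some $j\in J_\theta$, then both (S) and (S$'$) fail. Otherwise, the minimax theorem gives
\[
\min\{a_\theta(V):V\ll P_\theta,\ L_{\theta j}(V)\ge u_j\text{ for all }j\in J_\theta\}=\sup_t\Bigl[\sum_jt_ju_j-\Lambda_\theta^\cE(t)\Bigr],
\]
with $\min\emptyset=\infty$. Comparing each side with $b_\theta(W)$ proves the equivalence.
\end{IEEEproof}

\begin{remark}\label{rem:exact}
Suppose that each experiment has a common support and that every $r_\theta$ is infinite. By \eqref{eq:gibbs}, the conditions become $R\,h_\cF\le h_\cE$ and $R\,\Lambda_\theta^\cF\le\Lambda_\theta^\cE$ for all $\theta$. These are the non-strict versions of the inequalities in \cite{Farooq}.
\end{remark}

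\section{A Criterion for Simulation}\label{sec:criterion}
Conditions (C) and (S) treat one type at a time, and they ignore subexponential factors. A channel, however, must match all the target probabilities at once and with exponentially small error. The next lemma closes this gap. It never constructs the channel. Instead, it shows that no decision problem can rule one out: covering keeps the losses small, and a single use of supply recovers all the gains available to the target.

\begin{lemma}\label{lem:criterion}
Let $(p_\theta)$ and $(q_\theta)$ be experiments on finite sets $\mathcal U$ and $\mathcal Z$, and put $N=|\mathcal Z|$. Let $\varepsilon_\theta\ge0$ and $q_\theta^+(z)=q_\theta(z)+\varepsilon_\theta$. Let $A_1,\dots,A_d\subseteq\mathcal U$ be disjoint, let $B_1,\dots,B_d\subseteq\mathcal Z$ be nonempty, and let $0<\kappa\le1/\max\{|\mathcal U|+1,dN\}$. Assume the following.
\begin{enumerate}
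\item[(i)] If $u\notin\bigcup_\theta A_\theta$, there is a $z$ with $p_j(u)\le\kappa q_j^+(z)$ for all $j$.
\item[(ii)] If $u\in A_\theta$ and $z\in B_\theta$, then $p_j(u)\le\kappa q_j^+(z)$ for all $j\ne\theta$.
\item[(iii)] If $z\notin B_\theta$ and $q_\theta(z)>\varepsilon_\theta$, there are $u\in\mathcal U$ and $s\in[0,1]$ such that $sp_\theta(u)=q_\theta(z)/\kappa$ and $sp_j(u)\le\kappa q_j^+(z)$ for all $j\ne\theta$.
\end{enumerate}
Then some channel $K$ satisfies $\TV(Kp_\theta,q_\theta)\le N(N+1)\varepsilon_\theta$ for every $\theta$.
\end{lemma}
\begin{IEEEproof}
It suffices to find $K$ with $Kp_\theta(z)\le q_\theta(z)+(N+1)\varepsilon_\theta$ for all $\theta$ and $z$. Suppose that there is none. The set of channels is compact and convex, so separation gives losses $\ell_\theta(z)\ge0$ with
\[
\min_K\sum_{\theta,z}Kp_\theta(z)\ell_\theta(z)>\sum_{\theta,z}\bigl(q_\theta(z)+(N+1)\varepsilon_\theta\bigr)\ell_\theta(z).
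\]
Put $c_\theta=\min_{B_\theta}\ell_\theta$ and $g_\theta=\ell_\theta-c_\theta$. Let $[g]_+$ and $[g]_-$ denote the positive and negative parts of $g$, and set
\[
G_+=\sum_{\theta,z}q_\theta^+(z)[g_\theta(z)]_+,\qquad G_-=\sum_{\theta,z:\ q_\theta(z)>\varepsilon_\theta}q_\theta(z)[g_\theta(z)]_-.
\]
We have $[g_\theta]_+\le\ell_\theta$ and $[g_\theta]_-\le c_\theta\le\sum_z\ell_\theta(z)$. Thus the negative terms omitted from $G_-$ total at most $N\sum_{\theta,z}\varepsilon_\theta\ell_\theta(z)$. Subtracting $\sum_\theta c_\theta$ from both sides of the separating inequality gives
\begin{equation}\label{eq:sep}
\min_K\sum_{\theta,z}Kp_\theta(z)g_\theta(z)>G_+-G_-.
\end{equation}

We now exhibit a channel that violates \eqref{eq:sep}. Send each $u\in A_\theta$ to a point of $B_\theta$ where $g_\theta$ vanishes. Send every other $u$ to the point given by (i). By (i) and (ii), the chosen point $z(u)$ satisfies
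\[
\sum_jp_j(u)[g_j(z(u))]_+\le\kappa G_+.
\]
The risk of this channel is at most $|\mathcal U|\kappa G_+\le G_+$. This contradicts \eqref{eq:sep} if $G_-=0$.

If $G_->0$, choose the pair $(\theta,z)$ that gives its largest term. This term is at least $G_-/(dN)$. Moreover $z\notin B_\theta$, because $g_\theta\ge0$ on $B_\theta$. Take $u$ and $s$ from (iii), and redirect $u$ to $z$ with probability $s$. The redirected mass contributes at most $-G_-/(\kappa dN)$ in state $\theta$, and at most $\kappa G_+$ in all the other states together. The remaining mass still contributes at most $|\mathcal U|\kappa G_+$. The risk is therefore at most
\[
(|\mathcal U|+1)\kappa G_+-\frac{G_-}{\kappa dN}\le G_+-G_-,
\]
which again contradicts \eqref{eq:sep}.
\end{IEEEproof}

We apply the lemma to the types of the source and the target. The sets $\mathcal U$ and $\mathcal Z$ then have polynomial size, so any exponentially small $\kappa$ is admissible. Scaling down the rate and the exponents provides such a $\kappa$.

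\begin{proposition}\label{prop:direct}
If (C) and (S) hold for $(R,r)$, then $(\lambda R,\lambda r)$ is achievable for every $\lambda\in(0,1)$.
\end{proposition}
The verification of (i)--(iii) is given in Appendix~\ref{app:direct}.

\section{Characterization of Achievable Exponents}
We now combine the two preceding sections and draw the consequences for the deficiency.

\begin{theorem}\label{thm:main}
Let $\cE$ and $\cF$ be finite experiments with $d\ge2$ states and arbitrary supports, and let the $P_\theta$ be distinct. For $R>0$ and $r\in(0,\infty]^d$, the following are equivalent:
\begin{enumerate}
\item $(R,r)$ is achievable;
\item (C) and (S) hold;
\item (C$'$) and (S$'$) hold.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Proposition~\ref{prop:converse} shows that 1) implies 2). Proposition~\ref{prop:direct} and Remark~\ref{rem:diag} give the converse. Proposition~\ref{prop:dual} shows that 2) and 3) are equivalent.
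\end{IEEEproof}

Call an experiment on a measurable space \emph{bounded} if its distributions are mutually absolutely continuous and their log-likelihood ratios are essentially bounded. For such experiments, we read the sums over outcomes as integrals and let $V$ and $W$ range over all probability measures.

\begin{theorem}\label{thm:bounded}
Let $\cE$ and $\cF$ be bounded experiments on arbitrary measurable spaces, and let the $P_\theta$ be distinct. Then $(R,r)$ is achievable if and only if (C$'$) and (S$'$) hold.
\end{theorem}
The proof is in Appendix~\ref{app:bounded}.

We return to finite alphabets and give all the states the same exponent. With $|t|=\sum_j|t_j|$ and $\inf\emptyset=\infty$, define $e(R)\coloneqq\min\{e_{\rm c}(R),e_{\rm s}(R)\}$, where
\begin{align*}
e_{\rm c}(R)&\coloneqq\inf_{S,\alpha,V}\Bigl\{\max_{\theta\in S}a_\theta(V):\ \sum_{\theta\in S}\alpha_\theta a_\theta(V)<R\,h_\cF^S(\alpha)\Bigr\},\\
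e_{\rm s}(R)&\coloneqq\inf_{\theta,t,W,\,\rho>0}\Bigl\{\rho:\ \sum_{j\in J_\theta}t_j\min\{b_j(W),\rho\}>(1+|t|)\,b_\theta(W)+\Lambda_\theta^\cE(t)\Bigr\}.
\end{align*}

\begin{theorem}[Exponent of the deficiency]\label{thm:deficiency}
The function $e$ is nonincreasing and has finitely many discontinuities. At every other rate $R$, and for every sequence with $m_n/n\to R$,
\[
\lim_{n\to\infty}-\frac1n\log\delta(n,m_n)=e(R).
\]
If $e(R')=\infty$ for some $R'>R$, then $\delta(n,m_n)=0$ for all large $n$.
\end{theorem}
\begin{IEEEproof}
Jensen's inequality gives $\Lambda_\theta^\cE\ge0$, so the inequality in the definition of $e_{\rm s}$ forces $b_\theta(W)<\rho$. Hence (C$'$) and (S$'$) hold at $r=(\rho,\dots,\rho)$ when $\rho<e(R)$, and one of them fails when $\rho>e(R)$. By Theorem~\ref{thm:main}, $e(R)$ is the supremum of the achievable common exponents. In particular, $e$ is nonincreasing.

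Proposition~\ref{prop:converse}, applied along subsequences, bounds the upper limit by $e(R)$. For any $R'>R$, we may convert at rate $R'$ and discard the surplus samples. Thus the lower limit is at least $e(R')$. The two bounds agree wherever $e$ is continuous.

For fixed $\cE$ and $\cF$, the function $e/(1+e)$, with value $1$ where $e=\infty$, is first-order definable with parameters in $(\mathbb R,+,\cdot,\exp)$. This structure is o-minimal \cite{Wilkie}. A real function definable in an o-minimal structure is continuous outside a finite set \cite[Ch.~3]{vdD}.

Finally, the finite values of $a_\theta$, $b_\theta$ and $|L_{\theta j}|$ are bounded. Once $\rho$ exceeds the sum of these bounds, (C) and (S) are the same as for $r=(\infty,\dots,\infty)$. So $e(R')=\infty$ makes exact conversion achievable at rate $R'$, and we discard the surplus as before.
\end{IEEEproof}

The formula also shows when estimating the state and resampling is optimal. Let $C(P,P')=\min_V\max\{D(V\Vert P),D(V\Vert P')\}$ be the Chernoff information, and put $C_\cE=\min_{i\ne j}C(P_i,P_j)$.

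\begin{corollary}\label{cor:chernoff}
We have $e(R)\ge C_\cE$ for every $R$. Equality holds if $R\,C(Q_i,Q_j)>C_\cE$ for some pair with $C(P_i,P_j)=C_\cE$.
\end{corollary}
\begin{IEEEproof}
Take a common exponent $\rho\le C_\cE$. Every $V$ has $a_\theta(V)<\rho$ for at most one $\theta$, and then $W=Q_\theta$ verifies (C). The choice $V=P_\theta$ verifies (S), since $D(P_\theta\Vert P_j)\ge C_\cE$. Now let $\rho>C_\cE$ and let $V$ attain $C(P_i,P_j)=C_\cE$. Condition (C) would give a $W$ with $b_i(W),b_j(W)\le C_\cE$, which contradicts the hypothesis.
\end{IEEEproof}

\begin{remark}[Pairs of states do not suffice]\label{rem:pairs}
Take $d=3$. Let $\cE$ reveal the state with probability $1/2$ and output an erasure otherwise. Let $\cF$ output one of the two wrong states uniformly at random. Restricted to any two states, both experiments are equivalent to the binary erasure channel with parameter $1/2$. Every pair therefore converts exactly at rate $1$.

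However, the point mass $V$ at the erasure has $a_\theta(V)=\log2$ for all three states, whereas no $W$ has three finite costs. Thus (C) fails for every common exponent above $\log2$. By Corollary~\ref{cor:chernoff}, $e(R)=\log2$ for every $R>0$.
\end{remark}

\begin{remark}[Exceptional rates occur]
Exchange the source and the target in Remark~\ref{rem:pairs}. The $n$ source samples identify the state unless they all coincide, which has probability $2^{1-n}$. Sending this event to the all-erasure output gives $\delta(n,n-1)=0$ for $n\ge2$.

Now use the uniform prior, with loss $0$ for a correct guess, $1$ for a wrong guess, and $1/2$ for abstaining. With $n$ samples, the source has Bayes risk $2^{-n}$ and the target has Bayes risk $2^{-n-1}$. Hence $\delta(n,n)\ge2^{-n-1}$. At $R=1$, the exponent therefore depends on the sequence $m_n$.
\end{remark}

\section{Conclusion}
We determined the achievable rates and error exponents for converting one repeated experiment into another, for any finite number of states. Only two obstructions arise: a source fluctuation that the target cannot absorb, and a target fluctuation that the source cannot produce. For finite experiments, they give the exponent of the Le Cam deficiency outside a finite set of rates, and this exceptional set can be nonempty.

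Our results do not cover unbounded log-likelihood ratios on infinite sample spaces, where tail behavior may matter. They also do not cover quantum experiments. Lemma~\ref{lem:criterion} isolates a single target outcome at which the loss is negative, and this step has no direct analogue when the target states do not commute.

\appendices
\section{Achievability at a Reduced Rate}\label{app:direct}
This appendix proves Proposition~\ref{prop:direct}. Fix $\lambda\in(0,1)$ and put $m=\lfloor\lambda Rn\rfloor$. All costs refer to the original pair $(R,r)$.

Let $\mathcal U$ and $\mathcal Z$ be the sets of source types of length $n$ and target types of length $m$. Set
\[
p_\theta(V)=P_\theta^{\otimes n}(T_V),\qquad q_\theta(W)=Q_\theta^{\otimes m}(T_W),\qquad\varepsilon_\theta=e^{-mr_\theta/R}.
\]
By \eqref{eq:types}, uniformly over all types,
\begin{equation}\label{eq:est}
p_\theta(V)=e^{-na_\theta(V)+o(n)},\quad q_\theta(W)=e^{-n\lambda b_\theta(W)+o(n)},\quad q_\theta^+(W)=e^{-n\lambda\bar b_\theta(W)+o(n)}.
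\end{equation}
A channel between types gives a channel between sequences with the same errors: compute the type, apply the channel, and output a uniform element of the resulting class. Since $N$ is polynomial in $n$, it suffices to verify the hypotheses of Lemma~\ref{lem:criterion} for large $n$.

\subsection{Choice of Constants}
Let $\Delta=\min\{1,\min_{\theta\ne j}D(P_\theta\Vert P_j)\}>0$ and $\sigma=(1-\lambda)\Delta/2$. Applying (S) to $W=Q_\theta$ forces $V=P_\theta$, so
\begin{equation}\label{eq:kl}
\bar b_j(Q_\theta)\le D(P_\theta\Vert P_j)<\infty,\qquad j\in J_\theta.
\end{equation}
Choose $\gamma>0$ so small that the following statements hold.
\begin{enumerate}
\item The sets $\{V:a_\theta(V)<\gamma\}$ are disjoint.
\item If $a_\theta(V)<\gamma$, then $V$ and $P_\theta$ have the same support.
\item If $a_\theta(V)<\gamma$, $b_\theta(W)<\gamma$ and $j\in J_\theta$, then $a_j(V)\ge\lambda\bar b_j(W)+\sigma$.
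\end{enumerate}
Such a choice exists. As $\gamma\to0$, Pinsker's inequality forces $V\to P_\theta$ and $W\to Q_\theta$, eventually with equal supports. It follows that $a_j(V)\to D(P_\theta\Vert P_j)$ and $\bar b_j(W)\to\bar b_j(Q_\theta)$. (If $Q_\theta\not\ll Q_j$, both of the last two quantities equal $r_j$.) By \eqref{eq:kl}, $D(P_\theta\Vert P_j)-\lambda\bar b_j(Q_\theta)\ge2\sigma$, which gives 3).

Let $M$ bound all the finite values of the functions $\bar b_j$. Choose $\mu\in(0,\lambda)$ with $(\lambda-\mu)M\le\sigma$. Define
\[
c=\tfrac13\min\{(1-\lambda)\gamma,\ (\lambda-\mu)\gamma,\ \sigma\},\qquad\kappa=e^{-cn},
\]
\[
A_\theta=\{V\in\mathcal U:a_\theta(V)<\gamma\},\qquad B_\theta=\{W\in\mathcal Z:b_\theta(W)<\gamma\}.
\]
For large $n$, the set $B_\theta$ contains the rounding of $Q_\theta$, and $\kappa$ is as small as the lemma requires.

\subsection{Verification of the Hypotheses}
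\emph{Hypothesis (i).} Let $V$ be a type with $a_j(V)\ge\gamma$ for all $j$. Take $W$ from (C) and let $W_m$ be its rounding. If $a_j(V)=\infty$, then $p_j(V)=0$. Otherwise, \eqref{eq:est} gives
\[
\frac{p_j(V)}{q_j^+(W_m)}\le e^{-n(1-\lambda)a_j(V)+o(n)}\le\kappa.
\]

\emph{Hypothesis (ii).} Let $V\in A_\theta$, $W\in B_\theta$ and $j\ne\theta$. If $j\notin J_\theta$, statement 2) gives $p_j(V)=0$. If $j\in J_\theta$, statement 3) and \eqref{eq:est} give $p_j(V)/q_j^+(W)\le e^{-n\sigma+o(n)}\le\kappa$.

\emph{Hypothesis (iii).} Let $W\notin B_\theta$ be a type with $q_\theta(W)>\varepsilon_\theta$. The upper bound in \eqref{eq:types} shows that $\gamma\le b_\theta(W)<r_\theta$. Take $V$ from (S). Its existence shows that $\bar b_j(W)$ is finite for $j\in J_\theta$. Put
\[
V'=\mu V+(1-\mu)P_\theta,
\]
which has the same support as $P_\theta$. By convexity,
\begin{equation}\label{eq:cost}
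a_\theta(V')\le\mu b_\theta(W)\le\lambda b_\theta(W)-(\lambda-\mu)\gamma.
\end{equation}
Since $L_{\theta j}$ is affine, for $j\in J_\theta$ we have
\begin{align}
L_{\theta j}(V')&\ge\mu\bigl(\bar b_j(W)-b_\theta(W)\bigr)+(1-\mu)\Delta\notag\\
&\ge\lambda\bigl(\bar b_j(W)-b_\theta(W)\bigr)-(\lambda-\mu)M+2\sigma\notag\\
&\ge\lambda\bigl(\bar b_j(W)-b_\theta(W)\bigr)+\sigma.\label{eq:llr}
\end{align}

Let $u$ be the rounding of $V'$, and set $s=q_\theta(W)/(\kappa p_\theta(u))$. By \eqref{eq:est} and \eqref{eq:cost}, $s\le e^{-2cn+o(n)}\le1$. If $j\ne\theta$ and $j\notin J_\theta$, then $p_j(u)=0$. If $j\in J_\theta$, then \eqref{eq:est} and \eqref{eq:llr} give
\[
sp_j(u)=\frac{q_\theta(W)}{\kappa}\,e^{-nL_{\theta j}(u)}\le e^{cn-n\sigma-n\lambda\bar b_j(W)+o(n)}\le\kappa q_j^+(W).
\]
All the $o(n)$ terms are uniform, so (i)--(iii) hold together for large $n$. This proves the proposition.

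\section{Bounded Experiments}\label{app:bounded}
This appendix proves Theorem~\ref{thm:bounded}. We place each bounded experiment between two finite ones that are nearly interchangeable, and then apply Theorem~\ref{thm:main}.

Write $\cE\preceq\cE'$ if some channel maps $\cE'$ to $\cE$. For bounded experiments, $h^S_\cE(\alpha)$ does not depend on $S$ once $\alpha$ is extended by zeros, so we drop the superscript. The formula for $\Lambda_\theta^\cE(t)$ makes sense for all real vectors $t$, and
\begin{equation}\label{eq:hL}
h_\cE(\alpha)=-\Lambda_\theta^\cE\bigl((-\alpha_j)_{j\ne\theta}\bigr).
\end{equation}

\begin{lemma}\label{lem:sandwich}
For every bounded $\cE$ and every $\lambda<1$, there are finite experiments $\cE^-\preceq\cE\preceq\cE^+$, each with a common support, such that $\cE^-$ converts exactly into $\cE^+$ at rate $\lambda$. Distinct states remain distinct in $\cE^\pm$.
\end{lemma}
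\begin{IEEEproof}
After merging equal states, we may assume that the $P_\theta$ are distinct and that $d\ge2$. Let $\nu=\sum_\theta P_\theta$ and $\pi=(dP_\theta/d\nu)_\theta$. The vector $\pi$ takes its values in a polytope inside the open simplex. Triangulate this polytope so that each coordinate varies by a factor of at most $e^\eta$ on each cell.

Let $\cE^-$ report the cell containing $\pi(x)$, with ties broken by a fixed rule. Write $\pi(x)=\sum_vw_v(x)v$ in the barycentric coordinates of that cell. Let $\cE^+$ be the experiment on the vertices given by $P_\theta^+(v)=v_\theta\int w_v\,d\nu$. We discard outcomes of mass zero. The channel that sends $v$ to the law proportional to $w_v\,d\nu$ maps $\cE^+$ to $\cE$.

These channels couple the three experiments so that their log-likelihood ratios differ by at most $2\eta$. Hence
\begin{equation}\label{eq:close}
|\Lambda_\theta^{\cE^\pm}(t)-\Lambda_\theta^\cE(t)|\le2\eta|t|\qquad\text{for all real }t.
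\end{equation}

We next give two lower bounds. For $t\ge0$, Jensen's inequality gives $\Lambda_\theta^\cE(t)\ge|t|\min_{j\ne\theta}D(P_\theta\Vert P_j)$. For a probability vector $\alpha$, let $\theta$ index its largest coordinate and put $s=1-\alpha_\theta\le1-1/d$. The function $h_\cE$ is concave and nonnegative. Let $\beta>0$ be its least value at the midpoints of the edges of the simplex. The point $\alpha$ is a mixture of edge points with weight $1-s$ on $\theta$, so
\[
h_\cE(\alpha)\ge2\beta\min\{s,1-s\}\ge2\beta s/d.
\]

By \eqref{eq:hL} and \eqref{eq:close}, for small $\eta$ we have $\lambda h_{\cE^+}\le h_{\cE^-}$, and $\lambda\Lambda_\theta^{\cE^+}(t)\le\Lambda_\theta^{\cE^-}(t)$ for $t\ge0$. The states of $\cE^\pm$ are also distinct. Theorem~\ref{thm:main} and Remark~\ref{rem:exact} complete the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:mono}
Let $\cE\preceq\cE'$ and $\cF'\preceq\cF$ be bounded experiments. If (C$'$) and (S$'$) hold for $(\cE,\cF)$, then they hold for $(\cE',\cF')$.
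\end{lemma}
\begin{IEEEproof}
Jensen's inequality gives $h_{\cF'}\le h_\cF$, and $\Lambda_\theta^\cE(t)\le\Lambda_\theta^{\cE'}(t)$ for $t\ge0$. Passing a measure through the channel from $\cE'$ to $\cE$ does not increase any of its source costs. This proves (C$'$).

For (S$'$), let $W'$ have density $f$ with respect to $Q_\theta'$. Let $(Y,Y')$ be the input and output of the channel from $\cF$ to $\cF'$ in state $\theta$. Define $W$ by the density $\mathbb E[f(Y')\mid Y]$ with respect to $Q_\theta$. Then $b_\theta(W)\le b_\theta(W')$.

Put $\ell_j=\log(dQ_\theta/dQ_j)$ and $\ell_j'=\log(dQ_\theta'/dQ_j')$. Since $\mathbb E[e^{-\ell_j(Y)}\mid Y']=e^{-\ell_j'(Y')}$, Jensen's inequality gives $\int\ell_j\,dW\ge\int\ell_j'\,dW'$. The left side of (S$'$) equals
\[
\sum_jt_j\min\Bigl\{R\int\ell_j\,dW,\ r_j-b_\theta(W)\Bigr\}-b_\theta(W).
\]
It is therefore at least as large at $W$ as at $W'$, which proves (S$'$).
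\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bounded}]
Fix $\lambda<1$ and take $\cE^\pm$ and $\cF^\pm$ from Lemma~\ref{lem:sandwich}.

Suppose that (C$'$) and (S$'$) hold. By Lemma~\ref{lem:mono} and Theorem~\ref{thm:main}, $(R,r)$ is achievable from $\cE^+$ to $\cF^-$. Compose the conversions
\[
\cE\to\cE^-\to\cE^+\to\cF^-\to\cF^+\to\cF.
\]
Every step except the middle one is exact, and channels do not increase total variation. Hence $(\lambda^2R,\lambda^2r)$ is achievable from $\cE$ to $\cF$. Remark~\ref{rem:diag} gives $(R,r)$.

Conversely, suppose that $(R,r)$ is achievable. The composition
\[
\cE^-\to\cE^+\to\cE\to\cF\to\cF^-\to\cF^+
\]
achieves $(\lambda^2R,\lambda^2r)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:mono}, (C$'$) and (S$'$) hold for $(\cE,\cF)$ at that pair. Any $V$ or $W$ that meets the strict constraints at $(R,r)$ also meets them at $(\lambda^2R,\lambda^2r)$ when $\lambda$ is close to $1$. Letting $\lambda\to1$ gives both conditions at $(R,r)$.
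\end{IEEEproof}

\end{document}
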